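\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label={\rm(\alph*)}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\Qab}{\Qq^{\mathrm{ab}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Cen}{Cen}
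\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Descent and Complete Groups in Pre-Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short direct proofs of the descent theorem of D\`ebes and Harbater and
of their theorem that the pre-Galois and geometric inverse problems over a field
are equivalent to the classical and regular ones. The descent theorem is read off
from the stabilizer of one point in a fiber, without fundamental groups or
earlier descent theorems. The equivalences depend on the result of Hartley and
Robinson that every finite group is a quotient of a finite complete group. We
prove that result in about a page, by an explicit construction that needs only
linear algebra and Sylow's theorem. The applications to powers of simple groups
and to weakly rigid tuples are included.
\end{abstract}

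\maketitle

\section{Introduction}

Fix a field $k$. Inverse Galois theory over $k$ has two classical goals:

\smallskip
\centerline{(IGP/$k$): Realize all finite groups as Galois groups over $k$.}
\smallskip
\centerline{(RIGP/$k$): Realize all finite groups as regular Galois groups over $k$.}
\smallskip

\noindent
A regular realization is a Galois extension $F/k(T)$ with $k$ algebraically
closed in $F$.

D\`ebes and Harbater \cite{DH} relax both goals by allowing a base change. A
finite group $G$ is a \emph{pre-Galois group} over $k$ if there are finite
extensions $E/k$ and $L/k$, the second one Galois, for which $E\otimes_kL$ is a
field that is Galois over $L$ with group $G$. It is a \emph{geometric Galois
group} over $k$ if there is a finite extension $F/k(T)$ for which
$F\otimes_k\overline k$ is a field that is Galois over $\overline k(T)$ with
group $G$. The relaxed goals are:

\smallskip
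\centerline{(Pre-IGP/$k$): Realize all finite groups as pre-Galois groups over $k$.}
\smallskip
\centerline{(Geo-IGP/$k$): Realize all finite groups as geometric Galois groups over $k$.}

\begin{question}\label{q}
\leavevmode
\begin{enumerate}
\item Which constants have to be adjoined to turn a geometric realization into a
regular one?
\item Are the relaxed problems any easier than the classical ones?
\end{enumerate}
\end{question}

Both parts are answered in \cite{DH}, and our purpose is to simplify the proofs.
Statement numbers from \cite{DH} refer to the version of November 4, 2019.

\subsection{Descent}
The main theorem of \cite{DH}, Theorem~3.11 there, answers
Question~\ref{q}(a). It starts from a function field extension over $\ks$ with
monodromy group $G$ and field of moduli $k$. It descends the Galois closure to
$k$, and it bounds the constants needed for the Galois action in terms of
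$\Aut(G)$ and $\Out(G)$. The original proof works with representations of the
fundamental group, and it quotes descent theorems of Coombes and Harbater
\cite{CH} and of D\`ebes and Douai \cite{DD}.

We prove the full statement as Theorem~\ref{thm:descent}, quoting none of these.
Counting the roots of one specialized polynomial gives a complement to $G$
(Lemma~\ref{lem:complement}), and each assertion then takes a few lines of group
theory. The individual ideas here are classical. The use of a point in an
unramified fiber goes back to \cite{CH}, and the obstruction with values in the
center is studied in \cite{DD}. The dictionary between models and complements is
found in the work of Matzat (see \cite[Chapter~I]{MM}). The closest treatment is
that of Hasson \cite[Theorem~3.2, Corollary~3.8]{Has}, who obtains the bound by
$\Aut(G)$ from this dictionary once a model over $k$ is given.

\subsection{Equivalence of the inverse problems}
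The answer to Question~\ref{q}(b) is ``no'' \cite[Corollary~2.11,
Remark~3.14]{DH}; the authors credit J.~K\"onig with this observation. The
difficulty lies in a quoted theorem of Hartley and Robinson
\cite[Theorem~1]{HR}: every finite group is a quotient of a finite group that is
\emph{complete}, meaning that its center is trivial and its automorphisms are
inner.

That theorem belongs to a line of work on $p$-groups with prescribed
automorphisms, built from graphs \cite{HL} or by Lie methods \cite{BK}; see
\cite{Sa} for the history and \cite{KLMRS} for a recent use. The most elementary
result of this kind known to us is Sambale's \cite[Theorem~4]{Sa}. It gives an
extension of $G$ whose automorphisms all induce inner automorphisms of $G$.
Applied to centerless groups, it would yield the equivalences apart from
condition~(iv) of Corollary~\ref{cor:preIGP}. Its proof uses $p$-groups of class
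two given by generators and relations, primes in an arithmetic progression, and
the Schur--Zassenhaus theorem.

Theorem~\ref{thm:complete} dispenses with these tools and gives completeness
itself. Our group has the form
\[V\rtimes\bigl(A\rtimes(\Ff_q^\times\times G)\bigr),\]
where $A$ is a vector space over $\Ff_q$ and $V$ is a vector space over $\Ff_2$.
As far as we know, this construction is new. It shares with the earlier ones the
plan of encoding $G$ in a structure that all automorphisms must preserve; in
particular, a normal subgroup at a second prime is used for this purpose in
\cite{Sa}.

\smallskip

Section~\ref{sec:complete} constructs the complete groups and treats Pre-IGP.
Section~\ref{sec:function} proves the descent theorem, independently of
Section~\ref{sec:complete}, and then draws its consequences. Existence theorems
for covers of the line enter only in the last two corollaries, where they play
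the same role as in \cite{DH}.

\section{Complete groups}\label{sec:complete}

Section~\ref{ssec:hyperplanes} realizes a finite group, up to scalars, as the
stabilizer of a set of hyperplanes. Section~\ref{ssec:criterion} attaches a
complete group to such a set, and Section~\ref{ssec:preIGP} gives the
application to Pre-IGP. Hyperplanes are always linear subspaces.

\subsection{Hyperplanes with prescribed stabilizer}\label{ssec:hyperplanes}
In the next proof, the coordinate hyperplanes cut the projective linear group
down to $S_n$. The orbit of one vector then cuts $S_n$ down to $G$, as in the
construction of a Galois resolvent.

\begin{lemma}\label{lem:hyperplanes}
For every finite group $G$ there are an odd prime $q>|G|$, a finite
$\Ff_q$-vector space $A\neq0$, and a set $\cP$ of hyperplanes of $A$ whose
stabilizer in $\GL(A)$ is isomorphic to $\Ff_q^\times\times G$.
\end{lemma}

\begin{proof}
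Embed $G$ in $S_n$ with $n\geq4$, and put $v=(1,2,\dots,n-1,-\binom n2)$. The
coordinates of $v$ have sum zero and distinct absolute values. The vectors
$\pi v$ $(\pi\in S_n)$ all have the same length, so no two of them are
proportional over $\Qq$. Choose a prime $q>n+|G|$ so large that, modulo $q$, they
remain pairwise non-proportional and have no zero coordinate. Set
\[U=\Bigl\{x\in\Ff_q^n:\sum_i x_i=0\Bigr\},\qquad U_i=\{x\in U:x_i=0\},\qquad
X=\bigcup_{i=1}^nU_i\ \cup\ \bigcup_{g\in G}\Ff_q\,gv.\]
The group $\Ff_q^\times\times G$ acts on $U$ and preserves $X$. The action is
faithful, since only the identity fixes $v$.

Conversely, let $u\in\GL(U)$ preserve $X$. By counting, a finite $\Ff_q$-space
is not a union of fewer than $q$ proper subspaces. Hence $uU_i$ lies in one of
the $n+|G|$ subspaces making up $X$. As $\dim U_i=n-2\geq2$, it is some $U_j$.
So $u$ permutes the $U_i$, and there is $\pi\in S_n$ such that $u'=\pi^{-1}u$
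preserves each of them. Thus $x_i\circ u'=c_ix_i$ on $U$ for some scalars $c_i$.
Summing over $i$ shows that $\sum c_ix_i$ vanishes on $U$, so the $c_i$ have a
common value $c$, and $u=c\pi$. The vector $uv\in X$ has no zero coordinate, so
it is proportional to $gv$ for some $g\in G$. Therefore $\pi=g$.

So $X$ has stabilizer $\Ff_q^\times\times G$. Take for $A$ the dual space of $U$,
and for $\cP$ the set of annihilators of the one-dimensional subspaces contained
in $X$.
\end{proof}

\subsection{A completeness criterion}\label{ssec:criterion}

\begin{notation}\label{not:H}
Let $q$ be an odd prime, $A\ne0$ a finite $\Ff_q$-vector space, and $\cP$ a set
of hyperplanes of $A$. Let $Q$ be the stabilizer of $\cP$ in $\GL(A)$; it
contains the scalars. Let $W=A\rtimes Q$ be the group of affine maps
$x\mapsto ux+a$ with $u\in Q$ and $a\in A$.

For $P\in\cP$, let $V_P$ be the set of subsets of $A/P$ of even cardinality. It
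is an $\Ff_2$-vector space under symmetric difference. The map $x\mapsto ux+a$
carries the cosets of $P$ to those of $uP$, and so it carries $V_P$ to $V_{uP}$.
Using this action of $W$, put
\[V=\bigoplus_{P\in\cP}V_P,\qquad H=V\rtimes W.\]
\end{notation}

\begin{proposition}\label{prop:complete}
If $q$ does not divide $|Q|$, then $H$ is complete.
\end{proposition}

\begin{proof}
Translations preserve each $V_P$, and $P$ acts trivially on it. A subspace of
$A$ not contained in $P$ is transitive on the $q$ elements of $A/P$, so it fixes
no nonempty subset of even size. The fixed spaces of $A$ and of an arbitrary
hyperplane $P\subset A$ are therefore
\begin{equation}\label{eq:fixed}
V^A=0,\qquad V^P=V_P\ \text{ if }P\in\cP,\qquad V^P=0\ \text{ if }P\notin\cP.
\end{equation}
Let $z\in Q$ be the scalar $-1$. Since $Q$ acts faithfully on $A$ and $q$ is odd,
\begin{equation}\label{eq:cen}
\Cen_W(A)=A,\qquad \Cen_W(z)=Q.
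\end{equation}
In particular $Z(W)=1$, and so $Z(H)\subset V^A=0$.

Now let $\alpha\in\Aut(H)$. A normal $2$-subgroup of $W$ meets $A$ trivially,
hence centralizes $A$, hence is trivial by \eqref{eq:cen}. So $V$ is the largest
normal $2$-subgroup of $H$, and $\alpha(V)=V$. We compose $\alpha$ with inner
automorphisms until it becomes the identity.

\smallskip
\emph{Restriction to $A$.} As $A$ is a Sylow $q$-subgroup of $H$, we may assume
that $\alpha(A)=A$. Then $\alpha(V^P)=V^{\alpha(P)}$ for every hyperplane $P$. By
\eqref{eq:fixed}, the linear map $\alpha|_A$ preserves $\cP$, and so it belongs
to $Q$. Conjugating by its inverse, we may assume that $\alpha$ fixes $A$
pointwise.

\smallskip
\emph{Restriction to $W$.} An element of $V$ that normalizes $A$ centralizes it,
since its commutators with $A$ lie in $V\cap A$. Thus $\Nor_H(A)=W$ by
\eqref{eq:fixed}, and $\alpha(W)=W$. For $w\in W$, the elements $w$ and
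$\alpha(w)$ induce the same automorphism of $A$, so $\alpha(w)\in Aw$ by
\eqref{eq:cen}. In particular $\alpha(z)$ is a map $x\mapsto a-x$, which is the
conjugate of $z$ by the translation by $a/2$. Conjugation by a translation is
trivial on $A$ and on $W/A$, so we may also assume that $\alpha(z)=z$. Then
$\alpha(Q)=Q$ by \eqref{eq:cen}, and $\alpha(u)\in Au\cap Q=\{u\}$ for all
$u\in Q$. Hence $\alpha$ fixes $W$ pointwise.

\smallskip
\emph{Restriction to $V$.} Now $\alpha|_V$ commutes with $W$, so it preserves
$V_P=V^P$ for each $P\in\cP$. The scalars have two orbits on $A/P$, of sizes $1$
and $q-1$. They therefore fix exactly one nonzero element of $V_P$, namely the
complement of $\{0\}$. So $\alpha$ fixes this element and its translates, which
are the complements of all the points of $A/P$. Their pairwise sums include all
the two-element subsets, and these span $V_P$. Thus $\alpha$ is the identity.
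\end{proof}

\begin{example}
For $A=\Ff_3$ and $\cP=\{0\}$, the group $W$ is $S_3$, the group $V$ has order
$4$, and $H$ is the complete group $S_4$.
\end{example}

\begin{theorem}[Hartley--Robinson]\label{thm:complete}
Every finite group $G$ is a quotient of a finite complete group.
\end{theorem}

\begin{proof}
Take $q$, $A$ and $\cP$ from Lemma~\ref{lem:hyperplanes}. Then
$Q\cong\Ff_q^\times\times G$ has order prime to $q$. So $H$ is complete by
Proposition~\ref{prop:complete}, and it maps onto $G$.
\end{proof}

\subsection{The pre-inverse Galois problem}\label{ssec:preIGP}

\begin{corollary}[{\cite[Corollary~2.11]{DH}}]\label{cor:preIGP}
For any field $k$, each of these conditions implies the others:
\begin{enumerate}[label={\rm(\roman*)}]
\item all finite groups are Galois groups over $k$;
\item all finite groups are pre-Galois groups over $k$;
\item all finite groups occur as normal subgroups of Galois groups over $k$;
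\item all finite complete groups occur as normal subgroups of Galois groups
over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) need an argument. Suppose
that $L/k$ is Galois and that $M=E\otimes_kL$ is a field, Galois over $L$ with
group $G$. Then $E/k$ is separable, say $E=k(y)$. The minimal polynomial of $y$
over $k$ stays irreducible over $L$, so it splits in $M$. Thus $M$ is the
compositum of $L$ and its splitting field. Hence $M/k$ is Galois, and
$G=\Gal(M/L)$ is normal in $\Gal(M/k)$.

Assume (iv), and write a given finite group $G$ as a quotient of a finite
complete group $H$. Let $H$ be normal in a Galois group $\Gamma$ over $k$.
Conjugation gives a surjection $\Gamma\to\Aut(H)=\Inn(H)\cong H$. So $G$ is a
quotient of $\Gamma$, and hence a Galois group over $k$.
\end{proof}

\section{Extensions of function fields}\label{sec:function}

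In this section $B$ is a geometrically integral variety over a field $k$. This
covers the varieties of \cite[Theorem~3.11]{DH}, which are geometrically
irreducible and are smooth at their rational points. We put $K=k(B)$ and
$K_s=\ks(B)$, and identify $\Gal(K_s/K)$ with the absolute Galois group
$\Gal(k)$. Separable extensions of $K$ are taken in a fixed separable closure
$K^{\mathrm{sep}}$.

\subsection{Models and complements}\label{ssec:models}
Let $\cF/K_s$ be a separable extension of degree $d$, with Galois closure $N/K_s$
and \emph{monodromy group} $G=\Gal(N/K_s)$. The action of $G$ on the cosets of
$\Gal(N/\cF)$ gives the \emph{monodromy action} $G\hookrightarrow S_d$.

Suppose that $\cF/K_s$ has \emph{field of moduli $k$}; that is, $\gamma\cF$ is
$K_s$-isomorphic to $\cF$ for every $\gamma\in\Gal(K^{\mathrm{sep}}/K)$. Then $N$
is the compositum of all the fields $\gamma\cF$. So $N/K$ is Galois, and its
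group $\Gamma$ sits in an exact sequence of profinite groups
\[1\longrightarrow G\longrightarrow\Gamma\overset{r}{\longrightarrow}\Gal(k)
\longrightarrow1.\]

The field of moduli $k_G$ of $N/K_s$ \emph{as a Galois extension} is the fixed
field of the elements $r(\gamma)$ for which some $K_s$-isomorphism
$\chi:N\to\gamma N$ satisfies $\gamma g\gamma^{-1}=\chi g\chi^{-1}$ for all
$g\in G$. Here $\gamma N=N$, so $\chi$ is just an element of $G$. Thus $k_G$ is
the fixed field of $r(\Gamma_0)$, where
\[\Gamma_0=\ker\bigl(\Gamma\to\Out(G)\bigr).\]

Let $k\subset k'\subset\ks$. One says that $N/K_s$ \emph{descends to $k'$ as a
field extension} if $N=F\ks$ for a finite extension $F/k'(B)$ in which $k'$ is
algebraically closed. It \emph{descends to $k'$ as a Galois extension} if
$F/k'(B)$ can be taken Galois. Galois theory gives the following criterion.

\smallskip
\noindent
$(*)$ \emph{If $G$ has a closed complement $C$ in $\Gal(N/k'(B))$, then $N/K_s$
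descends to $k'$ as a field extension. If $C$ is normal in $\Gal(N/k'(B))$, it
descends as a Galois extension.}
\smallskip

\noindent
Indeed, $F=N^C$ has degree $|G|$ over $k'(B)$, and it satisfies $FK_s=N$ and
$F\cap K_s=k'(B)$. Hence $F\cap\ks=k'$. As $F$ is separable over $k'$, it follows
that $k'$ is algebraically closed in $F$. If $C$ is normal, then $F/k'(B)$ is
Galois with group $G$.

\begin{lemma}\label{lem:complement}
If $B(k)$ is Zariski-dense or $k$ is finite, then $G$ has a closed complement
$D$ in $\Gamma$.
\end{lemma}

\begin{proof}
If $k$ is finite, any lift of the Frobenius element defines a continuous section
$\widehat\Zz\to\Gamma$ of $r$, and we take its image.

Suppose that $B(k)$ is dense. Write $N=K_s(y)$, and let $f$ be the minimal
polynomial of $y$ over $K_s$, with discriminant $\Delta$. Express each of the
finitely many $\Gamma$-conjugates of $y$ as a polynomial in $y$ over $K_s$.
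Choose a nonempty affine open subset $\operatorname{Spec}O$ of $B$ so small that
$O_s=O\otimes_k\ks$ contains $\Delta^{-1}$ and the coefficients of $f$ and of
these polynomials. Then $\Gamma$ acts on the ring $R=O_s[y]\cong O_s[Y]/(f)$.

Let $\mathfrak m\subset O$ be the ideal of a $k$-point, and let $\Omega$ be the
set of maximal ideals of $R$ containing $\mathfrak m$. We have
$R/\mathfrak mR\cong\ks[Y]/(\bar f)$, with $\bar f$ separable of degree $|G|$. So
$\Omega$ has $|G|$ elements, each with residue field $\ks$, and $\Gamma$ permutes
them. If $g\in G$ fixes $\mathfrak p\in\Omega$, then $g$ acts trivially on
$R/\mathfrak p=\ks$, and so $gy-y\in\mathfrak p$. But for $g\neq1$ the element
$gy-y$ divides the unit $\Delta$. Hence $G$ acts freely on $\Omega$, and by
counting it acts simply transitively.

The stabilizer $D\subset\Gamma$ of any $\mathfrak p\in\Omega$ is therefore a
complement to $G$. It is closed, being defined by the closed conditions
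$\gamma x\in\mathfrak p$ for $x\in\mathfrak p$.
\end{proof}

\subsection{The descent theorem}
The statement below is \cite[Theorem~3.11]{DH}, together with the case of finite
$k$. With that addition it applies to $B=\Pp^1_k$ over every field.

\begin{theorem}\label{thm:descent}
Suppose that $B(k)$ is Zariski-dense or that $k$ is finite. Let $\cF/K_s$ be
separable of degree $d$ with field of moduli $k$, and let $N$, $G\subset S_d$ and
$k_G$ be as above.
\begin{enumerate}
\item The extension $N/K_s$ descends to $k$ as a field extension. It descends as
a Galois extension to a field $k'$ such that $k'/k$ is Galois and $\Gal(k'/k)$
embeds in $\Aut(G)$.
\item The extension $k_G/k$ is Galois, and there are embeddings
\[\Gal(k_G/k)\hookrightarrow\Nor_{S_d}(G)/(G\Cen_{S_d}(G))
\hookrightarrow\Out(G).\]
\item If $G\to\Inn(G)$ has a homomorphic section, or if $\cd(k)\leq1$, then
$N/K_s$ descends to $k_G$ as a Galois extension.
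\end{enumerate}
\end{theorem}

\begin{proof}
Let $D\cong\Gal(k)$ be the complement given by Lemma~\ref{lem:complement}, and
let $\rho:D\to\Aut(G)$ be its action by conjugation. The map $\rho$ is
continuous.

\smallskip
(a) Criterion $(*)$ with $C=D$ gives the first assertion. Let $k'$ be the fixed
field of $r(\ker\rho)$. Then $k'/k$ is Galois with group $\rho(D)$, and
$\Gal(N/k'(B))=G\times\ker\rho$. Criterion $(*)$ with $C=\ker\rho$ gives the
second assertion.

\smallskip
(b) The subgroup $\Gamma_0$ is open and normal in $\Gamma$, and it contains $G$.
So $k_G/k$ is Galois, and its group is the image of $\Gamma$ in $\Out(G)$. The
natural map $\Nor_{S_d}(G)\to\Out(G)$ has kernel $G\Cen_{S_d}(G)$. It remains to
see that its image contains that of $\Gamma$.

Let $\gamma\in\Gamma$. By hypothesis $\gamma\cF=h\cF$ for some $h\in G$.
Conjugation by $h^{-1}\gamma$ is then an automorphism $\theta$ of $G$ that
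preserves $M=\Gal(N/\cF)$ and has the same image as $\gamma$ in $\Out(G)$. The
permutation $\omega:xM\mapsto\theta(x)M$ of $G/M$ satisfies
$\omega g\omega^{-1}=\theta(g)$ for all $g\in G$, as required.

\smallskip
(c) Put $D_0=D\cap\Gamma_0$, so that $\Gal(N/k_G(B))=\Gamma_0=G\rtimes D_0$. The
map $\rho:D_0\to\Inn(G)$ lifts to a continuous homomorphism $\psi:D_0\to G$.
Under the first hypothesis, compose $\rho$ with the section. Under the second,
compose it with a set-theoretic section to get a continuous lift $\psi_0$. Then
$\psi_0(\delta)\psi_0(\delta')\psi_0(\delta\delta')^{-1}$ is a $2$-cocycle with
values in $Z(G)$. Since $D_0$ is open in $D$, it has cohomological dimension at
most $1$, and $H^2(D_0,Z(G))=0$. So multiplying $\psi_0$ by a suitable continuous
map $D_0\to Z(G)$ makes it a homomorphism.

As $\delta$ and $\psi(\delta)$ induce the same automorphism of $G$, the map
$g\delta\mapsto g\psi(\delta)$ is a continuous homomorphism $\Gamma_0\to G$. It
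is the identity on $G$, so its kernel is a closed normal complement to $G$ in
$\Gamma_0$. Now apply $(*)$.
\end{proof}

\subsection{Geometric Galois groups}
We now take $B=\Pp^1_k$, with $k$ arbitrary, and recover Corollary~3.13,
Remark~3.14(a), and Corollaries~3.15 and~3.17 of \cite{DH}. The deductions
largely follow that paper. Since $\overline k(T)/\ks(T)$ is purely inseparable,
base change identifies the finite separable extensions of these two fields and
preserves Galois groups.

\begin{corollary}\label{cor:geometric}
A finite group $G$ is a geometric Galois group over $k$ exactly when it is the
monodromy group of an extension of $\ks(T)$ with field of moduli $k$. In that
case:
\begin{enumerate}
\item $G$ is a regular Galois group over a Galois extension of $k$ whose degree
divides $|\Aut(G)|$;
\item under either hypothesis of Theorem~\ref{thm:descent}{\rm(c)}, the degree
can be taken to divide $|\Out(G)|$;
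\item if $k$ is Hilbertian, then $G$ is a pre-Galois group over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $F/k(T)$ is a geometric realization of $G$, then $F\ks/\ks(T)$ is Galois with
group $G$. It is defined by a polynomial over $k(T)$, so its field of moduli is
$k$. The converse and parts (a) and (b) are immediate from
Theorem~\ref{thm:descent}.

For (c), keep the notation of the proof of that theorem and put $J=\rho(D)$. The
subgroup $\ker\rho$ is normal in $\Gamma=G\rtimes D$, with quotient $G\rtimes J$.
This finite group is thus a Galois group over $k(T)$. By Hilbertianity it is the
group of a Galois extension $M/k$. With $E=M^J$ and $L=M^G$, the extension $L/k$
is Galois, $E\otimes_kL=M$, and $\Gal(M/L)=G$.
\end{proof}

\begin{corollary}\label{cor:GeoIGP}
The problems {\rm(Geo-IGP/$k$)} and {\rm(RIGP/$k$)} are equivalent.
\end{corollary}

\begin{proof}
Regular realizations are geometric. Conversely, a complete group that is a
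geometric Galois group over $k$ is a regular one, by
Corollary~\ref{cor:geometric}(b). So are its quotients, and
Theorem~\ref{thm:complete} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:simple}
Every finite group $G$ is a quotient of a geometric Galois group $\mathcal G$
over $k$. If $G$ is simple, one can take $\mathcal G=G^n$ for some $n\geq1$. If
$k$ is Hilbertian, $\mathcal G$ is also a pre-Galois group over $k$.
\end{corollary}

\begin{proof}
By Harbater's theorem \cite[Corollary~1.5]{Ha}, every finite group is a Galois
group over $\overline k(T)$. So there is a Galois extension of $\ks(T)$ with
group $G$. It has finitely many conjugates over $k(T)$, each Galois over $\ks(T)$
with group $G$. Their compositum $N$ has field of moduli $k$, so
Corollary~\ref{cor:geometric} applies to $\mathcal G=\Gal(N/\ks(T))$. If $G$ is
simple, adjoin the conjugates one at a time. Each is either contained in the
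compositum of the earlier ones or linearly disjoint from it, and so
$\mathcal G\cong G^n$.
\end{proof}

A tuple $(C_1,\dots,C_m)$ of conjugacy classes of $G$ is \emph{weakly rigid} if
$C_1\times\dots\times C_m$ contains a generating tuple with product $1$, and any
two such tuples differ by an automorphism of $G$.

\begin{corollary}\label{cor:rigid}
A finite group $G$ with a weakly rigid tuple is a geometric Galois group and a
pre-Galois group over $\Qab$. It is a regular Galois group, and a Galois group,
over a Galois extension of $\Qab$ whose degree divides $|\Out(G)|$.
\end{corollary}

\begin{proof}
Fix distinct $t_1,\dots,t_m\in\Qq$. By Riemann's existence theorem there is a
Galois extension $N/\overline\Qq(T)$ with group $G$, unramified outside the
$t_i$, whose canonical inertia generators above $t_i$ lie in $C_i$. Weak rigidity
makes the field $N$ unique \cite[Theorem~2.17]{Vo}. An automorphism over
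$\Qab(T)$ fixes the $t_i$ and all roots of unity, so it carries $N$ to an
extension with the same description \cite[Lemma~2.8]{Vo}. Thus $N$ has field of
moduli $\Qab$. Finally, $\cd(\Qab)\leq1$ \cite[II.3.3]{Se}, and $\Qab$ and its
finite extensions are Hilbertian \cite[Chapters~12 and~16]{FJ}. All the
assertions now follow from Corollary~\ref{cor:geometric}.
\end{proof}

\end{document}
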